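\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\T}{^{\sf T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\colsp}{\operatorname{colsp}}

\begin{document}

\title{The Number of Representable $q$-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A $q$-matroid is representable if it arises from an $\F_{q^m}$-linear rank-metric code for some~$m$.
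It is known that almost no $q$-matroid has this property.
We determine how many do: there are $q^{n^4/16+O(n^3\log n)}$ representable $q$-matroids on~$\F_q^n$.
More precisely, for $2\leq k\leq n-2$ the number of those of rank~$k$ is $q^{(1+o(1))k^2(n-k)^2}$ as $n\to\infty$, uniformly in~$k$ and~$q$.
Thus the upper bound given by zero patterns of polynomials has the correct exponent to first order.
As a consequence, almost all representable $q$-matroids require an extension degree of at least $(1/4-o(1))n^2$.
\end{abstract}

\textbf{Keywords:} $q$-matroids, rank-metric codes, representability, asymptotic enumeration.

\section{Introduction}\label{S-Intro}
A linear code in $\F_{q^m}^n$, considered with the rank metric, assigns a rank to every subspace of~$\F_q^n$.
Jurrius/Pellikaan~\cite{JuPe18} showed that this assignment satisfies the axioms of a matroid rank function, with subspaces in place of subsets.
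Such structures are known as $q$-matroids, and the ones that come from codes are called representable.
The $q$-matroid of a code determines its rank distance and its generalized weights.
It is therefore natural to ask how many different $q$-matroids can be obtained from codes of a given length.

For classical matroids, Nelson~\cite{Ne18} proved that at most $2^{n^3/4}$ matroids on $n\geq12$ elements are representable over some field, and he conjectured that the exponent is asymptotically correct.
His proof rests on a bound of R\'onyai/Babai/Ganapathy~\cite{RBG01} for the number of zero patterns of a list of polynomials.
Degen/K\"uhne~\cite{DeKu24} carried this argument over to $q$-matroids.
It leads to at most $q^{O(n^4)}$ representable $q$-matroids on~$\F_q^n$, whereas the number of all $q$-matroids is doubly exponential in~$n^2$.
The latter number has since been studied more closely by Jany/Jurrius/Pendavingh~\cite{JJP26}.
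We are not aware of any lower bound for representable $q$-matroids that comes close to the zero-pattern bound.

In this paper we provide such a lower bound, and thereby settle the $q$-analogue of Nelson's question on the exponent.
Let $2\leq k\leq n-2$ and $D=k(n-k)$.
We show that the number of representable $q$-matroids of rank~$k$ on~$\F_q^n$ is $q^{(1+o(1))D^2}$.
No assumption on the size of~$q$ is needed, and the rank may be fixed or grow with~$n$.
The terms of lower order in our upper and lower bounds do not match.

The exponent has a simple meaning.
A code of dimension~$k$ and length~$n$ depends on~$D$ parameters, and each of the roughly $q^D$ subspaces of dimension~$k$ becomes dependent on a hypersurface in the parameter space.
One would like to pick about~$D$ of these hypersurfaces at will and to take a code in their intersection.
The difficulty is that the chosen dependencies may force many others, so that different choices lead to the same $q$-matroid.

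We deal with this by letting all chosen hypersurfaces pass transversally through one very degenerate code, which is defined over~$\F_q$.
The formal implicit function theorem then provides a solution in a power series ring.
Its terms of degree one and two can be written down explicitly, and they suffice to show that a typical choice forces only few further dependencies of the kind that we have prescribed.

\medskip
\textbf{Notation:}
We write $\F=\F_q$ and $[n]=\{1,\ldots,n\}$.
Elements of $\F^n$ are columns, and $e_1,e_2,\ldots$ is the standard basis.
A subspace of dimension~$k$ is a $k$-space.
For a given rank~$k$ we always put $\ell=n-k$ and $D=k\ell$.
All constants implied by the $O$-notation are absolute; in particular they do not depend on~$q$.

\section{Preliminaries on $q$-Matroids}\label{S-Prelims}
We begin with the basic notions, which are taken from~\cite{JuPe18}.

\begin{defi}\label{D-qMatroid}
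A \emph{$q$-matroid} on~$\F^n$ is given by an integer-valued function~$\rho$ on the subspaces of~$\F^n$ such that for all subspaces $V,W$
\begin{itemize}
\item[(R1)] $0\leq\rho(V)\leq\dim V$;
\item[(R2)] $\rho(V)\leq\rho(W)$ whenever $V\subseteq W$;
\item[(R3)] $\rho(V+W)+\rho(V\cap W)\leq\rho(V)+\rho(W)$.
\end{itemize}
Its \emph{rank} is $k=\rho(\F^n)$.
A $k$-space~$V$ is a \emph{basis} if $\rho(V)=k$, and a \emph{non-basis} otherwise.
\end{defi}

A $q$-matroid is determined by its bases; see \cite{JuPe18,BCJ22}.
Next, let $G\in\F_{q^m}^{k\times n}$ have rank~$k$.
The code generated by the rows of~$G$ induces a $q$-matroid~$\cM_G$ of rank~$k$, and its rank function is
\[
   \rho(V)=\rk(GY),\ \text{ where $Y$ is any matrix over~$\F$ with }\colsp(Y)=V;
\]
see \cite[Sec.~5]{JuPe18}, or \cite[Lem.~4.2]{GLJ22} for this formulation.

\begin{defi}\label{D-Repr}
The $q$-matroids $\cM_G$ with $G\in\F_{q^m}^{k\times n}$ are called \emph{$\F_{q^m}$-representable}.
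A $q$-matroid is \emph{representable} if it is $\F_{q^m}$-representable for some~$m$.
We denote by $R_q(n)$ the number of representable $q$-matroids on~$\F^n$, and by $R_q(n,k)$ the number of those that have rank~$k$.
\end{defi}

For each $k$-space~$V$ of~$\F^n$ fix a matrix $Y_V\in\F^{n\times k}$ with column space~$V$.
If~$G$ is a $k\times n$ matrix over a commutative $\F$-algebra, we set
\[
   \cN(G)=\{V\mid \det(GY_V)=0\}.
\]
This does not depend on the choice of the~$Y_V$.
For a matrix of rank~$k$ over $\F_{q^m}$ it is the set of non-bases of~$\cM_G$.
Hence $R_q(n,k)$ is the number of different sets~$\cN(G)$ arising from such matrices.

The following consequence of duality allows us to assume $k\leq\ell$.

\begin{lemma}\label{L-Dual}
$R_q(n,k)=R_q(n,n-k)$.
\end{lemma}

\begin{proof}
Let $L=\F_{q^m}$, let $G\in L^{k\times n}$ have rank~$k$, and let $H\in L^{\ell\times n}$ generate the dual code.
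Then $\ker H=(\ker G)^\perp$ with respect to the dot product.
A $k$-space~$V$ lies in $\cN(G)$ if and only if its $L$-span is not a complement of $\ker G$.
This holds if and only if the $L$-span of~$V^\perp$ is not a complement of $\ker H$.
Thus $\cN(H)=\{V^\perp\mid V\in\cN(G)\}$, and the statement follows.
\end{proof}

Our codes will first be constructed over a power series ring.
The next lemma takes us back to finite fields.

\begin{lemma}\label{L-Special}
Let~$\cO$ be a ring of formal power series over~$\F$ in finitely many variables.
Let $X\in\cO^{k\times\ell}$ and $G=(I_k\mid X)$.
Then for every sufficiently large~$m$ there is an $\F_{q^m}$-representable $q$-matroid of rank~$k$ whose set of non-bases is $\cN(G)$.
\end{lemma}

\begin{proof}
Let~$g$ be the product of all nonzero determinants $\det(GY_V)$.
Let~$A$ be the $\F$-subalgebra of the fraction field of~$\cO$ generated by~$g^{-1}$ and the entries of~$X$.
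Every $\F$-algebra homomorphism $A\to\F_{q^m}$ maps~$G$ to a matrix~$G'$ of rank~$k$ with $\cN(G')=\cN(G)$.
It remains to find such homomorphisms.

Since~$\cO$ is integrally closed, the elements of its fraction field that are algebraic over~$\F$ lie in~$\cO$.
They form a field, which embeds into the residue field~$\F$ of~$\cO$.
So~$\F$ is algebraically closed in the fraction field of~$A$, and the affine variety with coordinate ring~$A$ is geometrically irreducible.
By the theorem of Lang/Weil~\cite{LaWe54}, such a variety has $(1+o(1))q^{me}$ points over~$\F_{q^m}$ as $m\to\infty$, where~$e$ is its dimension.
In particular it has a point for all large~$m$.
\end{proof}

We will use two standard estimates, both of which follow from $\prod_{i\geq1}(1-q^{-i})>1/4$.
The number of $w$-spaces in~$\F^a$ is less than $4q^{w(a-w)}$, and a uniformly random square matrix over~$\F$ is invertible with probability greater than~$1/4$.

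\begin{lemma}\label{L-Rank}
Let $0\leq w\leq\min\{a,a'\}$.
A uniformly random matrix in $\F^{a\times a'}$ has rank at most~$w$ with probability at most $4q^{-(a-w)(a'-w)}$.
\end{lemma}

\begin{proof}
There are fewer than $4q^{w(a'-w)}$ subspaces of dimension~$w$ in $\F^{a'}$.
Each of them contains all rows of the matrix with probability $q^{-a(a'-w)}$.
\end{proof}

\section{Zero Patterns and an Upper Bound}\label{S-Upper}
The argument of this short section is that of \cite{Ne18,DeKu24}.
We include it in order to obtain the bound for each rank in the form that we need.
The \emph{zero pattern} of polynomials $p_1,\ldots,p_s$ at a point is the set of all~$i$ such that~$p_i$ vanishes at that point.

\begin{theo}[\cite{RBG01}]\label{T-RBG}
Let $p_1,\ldots,p_s$ be polynomials of degree at most $d\geq1$ in $N\leq s$ variables over a field~$L$.
Then they have at most $\binom{sd+N}{N}$ different zero patterns at the points of~$L^N$.
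\end{theo}

\begin{prop}\label{P-Upper}
Let $2\leq k\leq\ell$. Then $R_q(n,k)\leq(28q^D/\ell)^D$.
In particular, $\log_qR_q(n,k)\leq D^2+4D$.
\end{prop}

\begin{proof}
Row operations do not change $\cN(G)$.
We may thus assume that~$G$ contains the identity matrix in one of $\binom nk\leq2^n\leq2^D$ sets of columns.
The remaining~$D$ entries lie in the algebraic closure of~$\F$.
The determinants $\det(GY_V)$ are polynomials of degree at most~$k$ in these entries, their number~$s$ satisfies $q^D\leq s<4q^D$, and $\cN(G)$ is their zero pattern.
Theorem~\ref{T-RBG} and $\ell\leq q^D$ yield
\[
   R_q(n,k)\leq2^D\binom{sk+D}{D}\leq\Big(2e\Big(\frac{s}{\ell}+1\Big)\Big)^D\leq\Big(\frac{10e\,q^D}{\ell}\Big)^D.\qedhere
\]
\end{proof}

\section{Representations over Power Series Rings}\label{S-Series}
In this section we construct matrices with many prescribed non-bases, and we bound the number of non-bases of the same kind that appear in addition.
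Let $2\leq k\leq\ell$, and fix an integer~$\delta$ such that
\begin{equation}\label{e-delta0}
    2\delta\leq\ell\quad\text{and}\quad q^\delta\geq k.
\end{equation}
Put $h=\ell-\delta$.
For each $r\in[k]$ let~$y_r$ be a row of~$\delta$ variables.
We denote by~$\cO$ the ring of formal power series over~$\F$ in these $k\delta$ variables, and by~$\fm$ its maximal ideal.
We consider matrices $G=(I_k\mid X)$ with $X\in\fm^{k\times\ell}$, and accordingly write $\F^n=\F^k\oplus\F^\ell$.

Let $r\in[k]$, $b\in\F^\ell$, and let $B\in\F^{\ell\times k}$ satisfy $Be_r=0$.
The matrix $I_k+XB$ is invertible over~$\cO$, and we define
\begin{equation}\label{e-f}
   f_{r,b,B}(X)=e_r\T(I_k+XB)^{-1}Xb=e_r\T Xb-e_r\T XBXb+\cdots.
\end{equation}
For $b\neq0$ let $V(r,b,B)$ be the $k$-space spanned by $(0,b)$ and the vectors $(e_s,Be_s)$, $s\in[k]\setminus\{r\}$.

\begin{lemma}\label{L-Local}
$V(r,b,B)\in\cN(G)$ if and only if $f_{r,b,B}(X)=0$.
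\end{lemma}

\begin{proof}
Let~$Y$ have $(0,b)$ as its $r$-th column and $(e_s,Be_s)$ as its $s$-th column for $s\neq r$.
Then $GY$ is obtained from $I_k+XB$ by replacing the $r$-th column with~$Xb$.
By Cramer's rule $\det(GY)=\det(I_k+XB)\,f_{r,b,B}(X)$, and the first factor is a unit.
\end{proof}

We now fix the linear part of~$X$.
Identify $\F^\delta$ with the field $K=\F_{q^\delta}$, and write the elements of~$\F^\ell$ as
$b=(b',b'',b''')\in K\times K\times\F^{\ell-2\delta}$.
By~\eqref{e-delta0} we can choose distinct $\alpha_1,\ldots,\alpha_k\in K$.
Let $\Pi_r\in\F^{\delta\times\ell}$ be the matrix of the surjective map $b\mapsto b'+\alpha_rb''$, and let $S_r=\ker\Pi_r$.
Then $\dim S_r=h$, and
\begin{equation}\label{e-Pi}
   \Pi_sb=(\alpha_s-\alpha_r)b''\ \text{ for all }b\in S_r\text{ and }s\in[k].
\end{equation}
Note that $b\mapsto b''$ maps~$S_r$ onto~$K$.

\begin{defi}\label{D-Frame}
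Let $r\in[k]$.
\begin{itemize}
\item[(a)] An \emph{$r$-pair} is a pair $(b,B)\in\F^\ell\times\F^{\ell\times k}$ such that $Be_r=0$ and $\Pi_sb\neq0$ for all $s\neq r$.
\item[(b)] An \emph{$r$-frame} is a sequence $\omega_r=((b_{r,j},B_{r,j}))_{j\in[h]}$ of $r$-pairs such that $b_{r,1},\ldots,b_{r,h}$ is a basis of~$S_r$.
\item[(c)] Given an $r$-frame~$\omega_r$ and $s\neq r$, let $\Phi_{r,s}:S_r\to\F^{\delta\times\delta}$ be the linear map with
\[
    \Phi_{r,s}(b_{r,j})=(\Pi_rB_{r,j}e_s)(\Pi_sb_{r,j})\T\ \text{ for }j\in[h].
\]
We set $\Lambda(\omega_r)=\{b\in S_r\mid\rk\Phi_{r,s}(b)\leq2\text{ for all }s\neq r\}$.
\end{itemize}
\end{defi}

One frame for each~$r$ specifies $kh=D-k\delta$ subspaces.
They can be made non-bases simultaneously.

\begin{prop}\label{P-Lift}
Let $\omega=(\omega_1,\ldots,\omega_k)$, where $\omega_r$ is an $r$-frame.
There exists $X=X_\omega\in\fm^{k\times\ell}$ with the following properties.
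\begin{itemize}
\item[(a)] $f_{r,b_{r,j},B_{r,j}}(X)=0$ for all $r\in[k]$ and $j\in[h]$.
\item[(b)] $e_r\T X\equiv y_r\Pi_r\pmod{\fm^2}$ for all $r\in[k]$.
           Hence $f_{r,b,B}(X)\equiv y_r\Pi_rb\pmod{\fm^2}$.
\item[(c)] If $b\in S_r$ and $Be_r=0$, then
\[
    f_{r,b,B}(X)\equiv\sum_{s\neq r}y_r\Big(\Phi_{r,s}(b)-(\Pi_rBe_s)(\Pi_sb)\T\Big)y_s\T\pmod{\fm^3}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose $\Gamma_r\in\F^{\ell\times\delta}$ with $\Pi_r\Gamma_r=I_\delta$.
The columns of~$\Gamma_r$ together with $b_{r,1},\ldots,b_{r,h}$ form a basis of~$\F^\ell$.
Consider the equations in~(a) along with the equations $e_r\T X\Gamma_r=y_r$, $r\in[k]$.
By~\eqref{e-f}, the part of this system that is linear in~$X$ is
\[
    X\longmapsto\big((e_r\T Xb_{r,j})_{r,j},\ (e_r\T X\Gamma_r)_r\big),
\]
which is an invertible linear map.
All other terms involving~$X$ have degree at least two in its entries.
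Write $X=X_1+X_2+\cdots$ with~$X_i$ homogeneous of degree~$i$ in the variables.
Then the degree-$i$ part of the system determines~$X_i$ in terms of $X_1,\ldots,X_{i-1}$.
So there is a solution, and~(a) holds.

In degree one the system says that $e_r\T X_1$ vanishes on~$S_r$ and satisfies $e_r\T X_1\Gamma_r=y_r$.
Thus $e_r\T X_1=y_r\Pi_r$, which is~(b).

If $Be_r=0$, we obtain for every $b\in\F^\ell$
\[
   e_r\T X_1BX_1b=\sum_{s\neq r}(y_r\Pi_rBe_s)(y_s\Pi_sb)=\sum_{s\neq r}y_r(\Pi_rBe_s)(\Pi_sb)\T y_s\T.
\]
The degree-two part of $f_{r,b,B}(X)$ is $e_r\T X_2b-e_r\T X_1BX_1b$.
By~(a) it vanishes for $(b,B)=(b_{r,j},B_{r,j})$.
Therefore
\[
    e_r\T X_2b=\sum_{s\neq r}y_r\Phi_{r,s}(b)y_s\T
\]
holds for $b=b_{r,j}$, and by linearity for all $b\in S_r$.
This proves~(c).
\end{proof}

We set $\cN_\omega=\cN(I_k\mid X_\omega)$.
The following result is the main step of the proof.
It reduces the count of non-bases, which depend on about~$D$ parameters, to a count of vectors in~$\F^\ell$.

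\begin{theo}\label{T-FewNonBases}
Let~$\omega$ be as in Proposition~\ref{P-Lift} and let $r\in[k]$.
There are at most $|\Lambda(\omega_r)|^k$ different $r$-pairs $(b,B)$ with $V(r,b,B)\in\cN_\omega$.
\end{theo}

\begin{proof}
Write $X=X_\omega$.
Let $(b,B)$ be an $r$-pair with $V(r,b,B)\in\cN_\omega$, so that $f_{r,b,B}(X)=0$ by Lemma~\ref{L-Local}.
Proposition~\ref{P-Lift}(b) gives $b\in S_r$.
Part~(c) then gives $\Phi_{r,s}(b)=(\Pi_rBe_s)(\Pi_sb)\T$ for all $s\neq r$.
Thus $b\in\Lambda(\omega_r)$.

Let now $(b,\tilde B)$ be a second such pair with the same vector~$b$, and put $\beta_t=(\tilde B-B)e_t$ for $t\neq r$.
We will show that each~$\beta_t$ lies in $\Lambda(\omega_r)$.
This leaves at most $|\Lambda(\omega_r)|^{k-1}$ possibilities for~$\tilde B$ and proves the theorem.

Let $z=(I_k+X\tilde B)^{-1}Xb\in\fm^k$.
From the identity
\[
   (I_k+XB)^{-1}-(I_k+X\tilde B)^{-1}=(I_k+XB)^{-1}X(\tilde B-B)(I_k+X\tilde B)^{-1}
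\]
and $(\tilde B-B)e_r=0$ we obtain
\begin{equation}\label{e-Syz}
   0=f_{r,b,B}(X)-f_{r,b,\tilde B}(X)=\sum_{t\neq r}f_{r,\beta_t,B}(X)\,z_t.
\end{equation}
For $s\neq r$ the linear part of~$z_s$ is $y_s\Pi_sb$.
These linear forms are nonzero because $(b,B)$ is an $r$-pair, and they involve disjoint sets of variables.
Hence the series $z_s$, $s\neq r$, can be extended to a system of coordinates of~$\cO$.
Fix $t\neq r$.
The quotient of~$\cO$ by the ideal $(z_s\mid s\neq r,t)$ is a domain in which~$z_t$ is nonzero.
By~\eqref{e-Syz}, $f_{r,\beta_t,B}(X)$ belongs to this ideal.
In particular
\begin{equation}\label{e-Ideal}
    f_{r,\beta_t,B}(X)=\sum_{s\neq r}w_sz_s\ \text{ for some }w_s\in\cO.
\end{equation}

In degree one, \eqref{e-Ideal} reads
\[
    y_r\Pi_r\beta_t=\sum_{s\neq r}w_s(0)\,y_s\Pi_sb.
\]
It follows that $\beta_t\in S_r$ and $w_s(0)=0$ for all $s\neq r$.
Let $y_rv_s$, where $v_s\in\F^\delta$, be the portion of the linear part of~$w_s$ that involves the variables in~$y_r$.
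We compare in~\eqref{e-Ideal} the terms of degree two that contain one variable from~$y_r$ and one from~$y_s$.
By Proposition~\ref{P-Lift}(c) this gives
\[
    \Phi_{r,s}(\beta_t)=(\Pi_rBe_s)(\Pi_s\beta_t)\T+v_s(\Pi_sb)\T.
\]
The right-hand side has rank at most~$2$ for every $s\neq r$.
So $\beta_t\in\Lambda(\omega_r)$, as desired.
\end{proof}

It remains to see that $\Lambda(\omega_r)$ is small for a positive proportion of all frames.

\begin{prop}\label{P-GoodFrames}
In addition to~\eqref{e-delta0}, suppose that
\begin{equation}\label{e-delta1}
    \delta\geq16,\qquad q^{\delta/4}\geq2q\ell,\qquad (k-1)\delta^2\geq4\ell.
\end{equation}
Then for each $r\in[k]$ at least $\frac18q^{h(D-\delta)}$ of the $r$-frames satisfy $|\Lambda(\omega_r)|\leq(q\ell)^{17}$.
\end{prop}

\begin{proof}
Choose $b_1,\ldots,b_h\in S_r$ and $B_1,\ldots,B_h\in\F^{\ell\times k}$ with $B_je_r=0$ independently and uniformly at random.
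There are $(q^hq^{\ell(k-1)})^h=q^{h(D-\delta)}$ outcomes.
The vectors~$b_j$ form a basis of~$S_r$ with probability greater than~$1/4$.
The elements $b_j''\in K$ are independent and uniform, so one of them is zero with probability at most $hq^{-\delta}\leq1/16$.
By~\eqref{e-Pi} we thus obtain an $r$-frame with probability at least~$3/16$.

For $\lambda\in\F^h$ and $s\neq r$ put
\[
    \Psi_s(\lambda)=\sum_{j=1}^h\lambda_j(\Pi_rB_je_s)(\Pi_sb_j)\T.
\]
Let~$Z$ be the number of~$\lambda$ such that $\rk\Psi_s(\lambda)\leq2$ for all $s\neq r$.
If the outcome is an $r$-frame~$\omega_r$, then $Z=|\Lambda(\omega_r)|$.
We estimate the expectation of~$Z$.

Fix~$\lambda$ with exactly $\sigma\geq16$ nonzero entries, and let $\mu=\min\{\sigma,\delta\}\geq16$.
Let $W\subseteq K$ be the $\F$-span of all $b_j''$ with $\lambda_j\neq0$, and let $\tau=\dim W$.
Lemma~\ref{L-Rank} with $w=\lfloor\mu/2\rfloor$ shows that $\tau\leq\mu/2$ has probability at most $4q^{-\sigma\delta/4}$.

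Now condition on vectors~$b_j$ for which $\tau>\mu/2$.
The vectors $\Pi_rB_je_s$, where $j\in[h]$ and $s\neq r$, are independent and uniform in~$\F^\delta$.
Hence the matrices $\Psi_s(\lambda)$, $s\neq r$, are independent.
Moreover, by~\eqref{e-Pi} the rows of $\Psi_s(\lambda)$ are independent and uniform in the $\tau$-space $(\alpha_s-\alpha_r)W$.
So its rank is distributed like that of a uniformly random $\delta\times\tau$ matrix.
We have $\delta-2\geq7\delta/8$, $\tau-2\geq3\mu/8$ and $4\leq q^{\mu\delta/128}$.
Thus Lemma~\ref{L-Rank} bounds the probability of $\rk\Psi_s(\lambda)\leq2$ by
\[
    4q^{-(\delta-2)(\tau-2)}\leq q^{-\mu\delta/4}.
\]
Altogether, $\lambda$ contributes to~$Z$ with probability at most
\[
    4q^{-\sigma\delta/4}+q^{-(k-1)\mu\delta/4}.
\]

At most $(q\ell)^\sigma$ vectors~$\lambda$ have exactly~$\sigma$ nonzero entries, and there are at most~$q^\ell$ vectors in total.
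Using~\eqref{e-delta1} we arrive at
\begin{align*}
   {\mathbb E}(Z)&\leq\sum_{\sigma=0}^{15}(q\ell)^\sigma+\sum_{\sigma\geq16}4(q\ell)^\sigma q^{-\sigma\delta/4}
        +\sum_{\sigma=16}^{\delta}(q\ell)^\sigma q^{-\sigma\delta/4}+q^{\ell-(k-1)\delta^2/4}\\
        &\leq2(q\ell)^{15}+5\sum_{\sigma\geq16}2^{-\sigma}+1\leq(q\ell)^{16}.
\end{align*}
Since $\ell\geq2\delta\geq32$, Markov's inequality shows that $Z>(q\ell)^{17}$ has probability at most $1/16$.
Hence with probability at least~$1/8$ the outcome is a frame with the stated property.
\end{proof}

\section{The Number of Representable $q$-Matroids}\label{S-Count}
We can now prove our main result.
By Lemma~\ref{L-Dual} it covers all ranks~$k$ with $2\leq k\leq n-2$.

\begin{theo}\label{T-Main}
There is an absolute constant~$C$ such that for all prime powers~$q$ and all $2\leq k\leq n/2$
\[
     D^2-C\big(D^{3/2}+Dk\log_qn\big)\leq\log_qR_q(n,k)\leq D^2+4D,\quad\text{ where }D=k(n-k).
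\]
In particular, $\log_qR_q(n,k)=(1+o(1))k^2(n-k)^2$ as $n\to\infty$, uniformly in~$k$ and~$q$.
Furthermore, for every sufficiently large~$m$ (depending on~$q$ and~$n$) the lower bound holds already for the number of $\F_{q^m}$-representable $q$-matroids of rank~$k$.
\end{theo}

\begin{proof}
The upper bound is Proposition~\ref{P-Upper}.
If $\ell<100$, then $D^2\leq100D^{3/2}$, and the lower bound is trivial for $C\geq100$.
So let $\ell\geq100$ and set
\[
    \delta=\max\Big\{16,\ \big\lceil4\log_q(2q\ell)\big\rceil,\ \big\lceil2\sqrt{\ell/(k-1)}\,\big\rceil\Big\}.
\]
Then~\eqref{e-delta1} holds.
We have $q^\delta\geq\ell\geq k$ and $\delta\leq\max\{16,\,4\log_2\ell+9,\,2\sqrt\ell+1\}\leq\ell/2$, so~\eqref{e-delta0} holds as well.

Let~$\Omega$ be the set of all $\omega=(\omega_1,\ldots,\omega_k)$ such that, for each~$r$, $\omega_r$ is an $r$-frame with $|\Lambda(\omega_r)|\leq(q\ell)^{17}$.
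By Proposition~\ref{P-GoodFrames},
\[
    |\Omega|\geq8^{-k}q^{kh(D-\delta)}.
\]
By Lemma~\ref{L-Special}, for all large~$m$ each of the finitely many sets $\cN_\omega$ is the set of non-bases of an $\F_{q^m}$-representable $q$-matroid of rank~$k$.
We have to bound the number of $\omega\in\Omega$ that lead to the same set.

Fix $\omega^0\in\Omega$ and let $\omega\in\Omega$ satisfy $\cN_\omega=\cN_{\omega^0}$.
By Proposition~\ref{P-Lift}(a) and Lemma~\ref{L-Local}, each of the~$h$ pairs in~$\omega_r$ is an $r$-pair $(b,B)$ with $V(r,b,B)\in\cN_{\omega^0}$.
Theorem~\ref{T-FewNonBases}, applied to~$\omega^0$, shows that there are at most $(q\ell)^{17k}$ such pairs.
Hence there are at most $(q\ell)^{17k\cdot kh}$ possibilities for~$\omega$.
As $kh=D-k\delta$, the number~$R$ of different sets~$\cN_\omega$ satisfies
\begin{align*}
    \log_qR&\geq(D-k\delta)\big(D-\delta-17k\log_q(q\ell)\big)-3k\\
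           &\geq D^2-D\big((k+1)\delta+17k\log_q(q\ell)\big)-3k.
\end{align*}
Since $k\leq\sqrt D$, both $k\delta$ and $k\log_q(q\ell)$ are $O(\sqrt D+k\log_qn)$.
This proves the lower bound.
Finally, the error term divided by~$D^2$ is $O(D^{-1/2}+(\log n)/n)$, which tends to zero because $D\geq n$.
\end{proof}

The restriction on the rank cannot be dropped.

\begin{exa}\label{E-SmallRank}
A $q$-matroid of rank~$1$ is determined by its largest subspace of rank~$0$.
Therefore $\log_qR_q(n,1)\leq n^2/4+O(\log n)$, while $D^2=(n-1)^2$.
In rank~$2$, on the other hand, Theorem~\ref{T-Main} gives $\log_qR_q(n,2)=4n^2+O(n^{3/2})$.
\end{exa}

Summing over all ranks, we obtain the total number.

\begin{cor}\label{C-Total}
For all prime powers~$q$ and all $n\geq4$,
\[
    \log_qR_q(n)=\frac{n^4}{16}+O(n^3\log n).
\]
The same formula holds for the number of representable $q$-matroids up to linear isomorphisms of the ground space.
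\end{cor}

\begin{proof}
For the lower bound take $k=\lfloor n/2\rfloor$ in Theorem~\ref{T-Main}.
For the upper bound use $D\leq n^2/4$, Lemma~\ref{L-Dual} and Example~\ref{E-SmallRank}.
An isomorphism class has at most $|{\rm GL}_n(\F)|<q^{n^2}$ members.
\end{proof}

We conclude with two properties of a typical representable $q$-matroid.

\begin{cor}\label{C-Typical}
There is an absolute constant~$C'$ such that the proportion of representable $q$-matroids on~$\F_q^n$ with the following two properties tends to~$1$ as $n\to\infty$.
\begin{itemize}
\item[(a)] The rank differs from $n/2$ by at most $C'\sqrt{n\log n}$.
\item[(b)] The $q$-matroid is not $\F_{q^m}$-representable for any $m\leq n^2/4-C'n\log n$.
\end{itemize}
\end{cor}

\begin{proof}
If $k=n/2+x$, then $D^2\leq(n^2/4)(n^2/4-x^2)$.
Hence by Proposition~\ref{P-Upper}, Lemma~\ref{L-Dual} and Example~\ref{E-SmallRank}, the number of representable $q$-matroids violating~(a) is at most~$q^t$, where
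\[
    t=\frac{n^4}{16}-\frac{C'^2}{4}n^3\log n+O(n^2).
\]
Next, $\F_{q^m}^n$ has at most $4(n+1)q^{mn^2/4}$ subspaces.
Summing over~$m$, we see that the number of those violating~(b) is at most~$q^{t'}$, where
\[
    t'=\frac{n^4}{16}-\frac{C'}{4}n^3\log n+O(\log n).
\]
If~$C'$ is large enough, both numbers are $o(R_q(n))$ by Corollary~\ref{C-Total}.
\end{proof}

\section*{Further Questions}
The following problems remain open.
\begin{itemize}
\item[(1)] What is the second term of $\log_qR_q(n)$?
      For fixed~$q$, our bounds place $n^4/16-\log_qR_q(n)$ between constant multiples of $n^2\log n$ and $n^3\log n$.
      We have used only the terms of degree at most two of~$X_\omega$.
      Terms of higher degree may allow a smaller value of~$\delta$.
\item[(2)] For a given~$m$, there are fewer than $4q^{mD}$ codes of dimension~$k$ in~$\F_{q^m}^n$.
      Do they give rise to $q^{(1-o(1))mD}$ different $q$-matroids whenever $m\leq D$?
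      Is a random code with $m\leq(1-\varepsilon)D$ even determined by its $q$-matroid, up to field automorphisms?
\item[(3)] Our error term does not vanish when~$n$ and~$k$ are fixed and $q\to\infty$.
      For which $(n,k)$ does $\log_qR_q(n,k)$ tend to~$D^2$ in this regime?
\end{itemize}

\end{document}
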